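\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dec}{\mathrm{d}}
\newcommand{\sR}{{}^{*}\!R}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
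\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\renewcommand{\thetheo}{\Alph{theo}}
\renewcommand{\theconj}{\Alph{theo}}
\numberwithin{equation}{section}

\begin{document}

\title[Braid groups and the inductive Alperin--McKay condition]{Braid groups and the inductive Alperin--McKay condition in types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brough and Ruhstorfer on the inductive Alperin--McKay condition for groups of Lie type $B$ and $C$ in odd characteristic. The argument treats both types and all blocks at once, and it applies to every odd non-defining prime.
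\end{abstract}

\maketitle

The local-global conjectures predict that certain invariants of the characters of a finite group can be read off from the normalisers of its $\ell$-subgroups, where $\ell$ is a prime. The one that concerns us counts the set $\Irr_0(b)$ of characters of height zero in an $\ell$-block $b$.

\begin{conj}[Alperin--McKay]
If an $\ell$-block $b$ of a finite group $G$ has defect group $D$, and $B$ is the block of $\N_G(D)$ with $B^G=b$, then $|\Irr_0(b)|=|\Irr_0(B)|$.
\end{conj}

Sp\"ath \cite{Sp13} showed that this follows from the \emph{inductive Alperin--McKay condition} (iAM) on the universal covering groups of the finite simple groups. Brough and Ruhstorfer \cite{BR} established that condition in types $B$ and $C$ for odd $q$ and non-defining primes $\ell\geq5$. They first pass to isolated blocks by \cite{Ru22}, which rests on the Bonnaf\'e--Dat--Rouquier equivalence, and describe the characters of height zero through Enguehard's Jordan decomposition of blocks. It then remains to extend characters from a $d$-split Levi subgroup to its normaliser, where $d$ is the order of $q$ modulo $\ell$. This takes three separate computations in extended Weyl groups: one in \cite{Br22} for type $C$, and one each in \cite{CS19} and \cite{BR} for the Levi subgroups that occur in type $B$.

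We replace these computations by a single argument. In the notation of Section~\ref{sec:not} it gives the following.

\begin{theo}\label{thm:ext}
Let $\bL$ be any $d$-split Levi subgroup of $\bG$. Every $d$-cuspidal character of $\tilde L$ extends to its stabiliser in $\N_{\tilde G}(\bL)$, and the extensions can be chosen equivariantly for $\Irr(\tilde G/G)\rtimes\N_{\tilde GE}(\bL)$.
\end{theo}

The relative Weyl group of $\bL$ acts on the complement of a hyperplane arrangement. The associated braid group maps onto a supplement of $L$ in $\N_G(\bL)$, and this reduces the problem to linear characters of the pure braid group. The abelianisation of the latter is a permutation module. Hence an invariant linear character has an invariant logarithm, and the logarithm extends by transfer.

Since Theorem~\ref{thm:ext} holds for every $\bL$, there is no need to pass to isolated blocks. Neither do we need the classification of blocks or of their defect groups, because a comparison of defects shows which Levi subgroup belongs to a given defect group. We obtain the following result, which for $\ell\geq5$ is the main theorem of \cite{BR}.

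\begin{theo}\label{thm:main}
Let $q$ be a power of an odd prime and let $\ell$ be an odd prime not dividing $q$. Then the iAM-condition holds for all $\ell$-blocks of the quasi-simple groups of type $B_n$ and $C_n$ over $\mathbb F_q$, $n\geq2$.
\end{theo}

Like \cite{BR}, we rely on Jordan decomposition, on unipotent $d$-Harish-Chandra theory, on the stabiliser theorem of Cabanes and Sp\"ath for $\Irr(G)$, and on the criterion of Brough and Sp\"ath. These are stated where they are used.

Several ideas come from earlier work. Matching a $d$-Harish-Chandra series with characters of a normaliser goes back to Malle \cite{Ma07} and was developed in \cite{CS13,BS20,Ro22,BR}. Supplements in the Tits group that commute with a well-chosen twist are due to Sp\"ath \cite{Sp09}. The braids giving such twists, and their centralisers, were studied by Brou\'e--Michel \cite{BM97} and Digne--Michel \cite{DM14}. Lemma~\ref{lem:log} is close to Beck's construction of linear characters of subgroups of braid groups \cite[Section 2]{Be11}. Normalising an extension on a constituent of multiplicity one is a familiar device, see \cite{CS17a}. Lemma~\ref{lem:blocks} adapts an argument found in \cite{BMM,CE99,KM13}. Lemma~\ref{lem:height} uses a variant of the characteristic abelian subgroup of Cabanes \cite{Ca94}, and a comparison of defects like the one in \cite[Section 3.1]{BR}.

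\subsection*{Structure of the paper.}
Section~\ref{sec:not} fixes notation and states the criterion. Section~\ref{sec:glob} labels the global characters and identifies their blocks. The supplement is built in Section~\ref{sec:supp} and applied to the local characters in Section~\ref{sec:loc}, where Theorem~\ref{thm:ext} is proved. Section~\ref{sec:bij} contains the proof of Theorem~\ref{thm:main}.

\section{Notation}\label{sec:not}

\subsection{Finite groups of Lie type}

Let $p$ be an odd prime and let $\bG$ be $\Sp_{2n}$ or $\Spin_{2n+1}$ over $\overline{\mathbb F}_p$, with $n\geq2$. Let $\tilde\bG$ be the conformal symplectic group or the special Clifford group respectively; its centre is connected. Write $F_p$ for the standard Frobenius endomorphism, and put $q=p^f$ and $F=F_p^f$. The group of fixed points of an $F$-stable subgroup $\bH$ is denoted by $H$. Let $E=\langle F_p\rangle\leq\Aut(\tilde G)$. Then $\tilde G/G$ is cyclic, $|\Z(G)|=|\tilde G:G\Z(\tilde G)|=2$, and $(\tilde G\rtimes E)/\Z(\tilde G)=\Aut(G)$. In particular $\Out(G)\cong C_2\times E$ is abelian.

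Fix an odd prime $\ell\neq p$. Let $d$ be the order of $q$ modulo $\ell$ and put $\zeta=\exp(2\pi i/d)$. Set $(d_0,\varepsilon)=(d,1)$ if $d$ is odd and $(d_0,\varepsilon)=(d/2,-1)$ if $d$ is even. A Levi subgroup $\bL$ of $\bG$ is \emph{$d$-split} if it is $F$-stable and is the centraliser of the Sylow $\Phi_d$-torus $\Z^\circ(\bL)_{\Phi_d}$ of its centre. For such $\bL$ we write
\[
\tilde\bL=\bL\Z(\tilde\bG),\quad N=\N_G(\bL),\quad \tilde N=\N_{\tilde G}(\bL)=\tilde LN,\quad \hat N=\N_{GE}(\bL),\quad W=N/L=\tilde N/\tilde L .
\]
Note that $\tilde L/L\cong\tilde G/G$ and $|\tilde L:L\Z(\tilde G)|=2$. The group $W$ acts on the $\zeta$-eigenspace $\mathfrak a_\bL$ of $q^{-1}F$ in the complexified cocharacter group of $\Z^\circ(\bL)$. We also set
\[
A_\bL=\{a\in\Z(\bL)^F\mid a^\ell=1\}.
\]

The image of $\bL$ in $\Sp_{2n}$ or $\SO_{2n+1}$ has rational form
\begin{equation}\label{eq:levi}
\Sp_{2m}(q)\times\prod_{i=1}^r\GL_{k_i}(\varepsilon q^{d_0})\qquad\text{or}\qquad\SO_{2m+1}(q)\times\prod_{i=1}^r\GL_{k_i}(\varepsilon q^{d_0}),
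\end{equation}
where the factors act on mutually orthogonal summands of the natural module and $\GL_k(-q^{d_0})$ is a unitary group; see \cite[Example 3.5.15]{GM}. Accordingly $[\bL,\bL]=\bG_0\times\bS$, where $G_0$ is $\Sp_{2m}(q)$ or $\Spin_{2m+1}(q)$ (read as the trivial group if $m=0$) and $S=\prod_i\SL_{k_i}(\varepsilon q^{d_0})$.

\begin{lemma}\label{lem:levi}
The centraliser in $\bG$ of an elementary abelian $\ell$-subgroup of $G$ is a $d$-split Levi subgroup. If $\bL$ is $d$-split, then $\bL=\C_\bG(A_\bL)$, and every $\ell$-element $u\in N$ with $[A_\bL,u,u]=1$ lies in $L$.
\end{lemma}

\begin{proof}
As $\ell$ is odd, centralisers of $\ell$-subgroups can be computed in $\Sp_{2n}$ or $\SO_{2n+1}$. Decompose the natural module into weight spaces for an elementary abelian $\ell$-subgroup $A$. The non-trivial weights fall into orbits of length $2d_0$ under $\omega\mapsto\omega^q$ and $\omega\mapsto\omega^{-1}$. Hence the centraliser of $A$ has the form \eqref{eq:levi}, with one general linear or unitary factor for each orbit. It is $d$-split because $A$ lies in the Sylow $\Phi_d$-torus of its centre.

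The group $A_\bL$ is the direct product of the subgroups of order $\ell$ in the centres of the $r$ factors $\GL_{k_i}(\varepsilon q^{d_0})$. Its weight spaces give $\C_\bG(A_\bL)=\bL$. The group $N$ permutes these $r$ cyclic subgroups. An $\ell$-element $u\in N\setminus L$ cannot normalise them all, so one of them, say $\langle a\rangle$, has an orbit of length at least $3$ under $u$. Then $[a,u,u]=a\,(a^u)^{-2}a^{u^2}\neq1$.
\end{proof}

\begin{lemma}\label{lem:diag}
If $D\leq G$ is an $\ell$-subgroup, then $\tilde G=G\C_{\tilde G}(D)$.
\end{lemma}

\begin{proof}
The group $D$ normalises a maximal torus $\bT$ of $\bG$ by \cite[II.5.16]{SS}. The map $t\mapsto\prod_{x\in D}t^x$ sends $\bT$ into $\C^\circ_\bG(D)$, and it is the identity on $\Z(\bG)$ since $|D|$ is odd. Thus $\Z(\bG)\leq\C_\bG^\circ(D)$. Write $\tilde g\in\tilde G$ as $gz$ with $g\in\bG$ and $z\in\Z(\tilde\bG)$. Then $g^{-1}F(g)\in\Z(\bG)$, so by Lang's theorem $g^{-1}F(g)=c^{-1}F(c)$ for some $c\in\C^\circ_\bG(D)$. Now $gc^{-1}\in G$ and $cz\in\C_{\tilde G}(D)$.
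\end{proof}

\subsection{Character theory}

Since $q$ is odd the Mackey formula holds \cite[Theorem 3.3.7]{GM}, so Lusztig induction $R$ and restriction $\sR$ do not depend on a parabolic subgroup. An irreducible character $\tilde\theta$ of $\tilde L$ is \emph{$d$-cuspidal} if its Lusztig restriction to every proper $d$-split Levi subgroup of $\tilde\bL$ vanishes. The constituents of $R_{\tilde\bL}^{\tilde\bH}(\tilde\theta)$, for $d$-split $\bH\geq\bL$, then form the \emph{series} of the pair $(\bL,\tilde\theta)$ in $\tilde H$. We write $W(\vartheta)$ for the stabiliser in $W$ of a character $\vartheta$ of $L$ or $\tilde L$.

For a class function $\chi$ on a finite group and an $\ell$-element $y$, let $\dec^y\chi$ be the class function on the centraliser of $y$ which takes the value $\chi(yz)$ at $\ell$-regular $z$ and vanishes elsewhere. Lusztig restriction commutes with $\dec^1$, and
\begin{equation}\label{eq:curtis}
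\dec^y\chi=\dec^y\bigl(\sR_{\tilde\bM}^{\tilde\bH}\chi\bigr)\qquad\text{if $\tilde\bM=\C_{\tilde\bH}(y)$ is a Levi subgroup of $\tilde\bH$,}
\end{equation}
see \cite[Theorem 21.4]{CE04}.

The next result is \cite[Theorem 4.1]{CS17a}, \cite[Theorem 3.1]{CS17b} and \cite[Theorem B]{CS19}. It is stated there for one character in each orbit under diagonal automorphisms, which is equivalent because the outer automorphism groups are abelian.

\begin{theorem}[Cabanes--Sp\"ath]\label{thm:CS}
Let $\chi$ be an irreducible character of $\Sp_{2m}(q)$ or $\Spin_{2m+1}(q)$, $m\geq1$. If a power of $F_p$ maps $\chi$ to a conjugate of $\chi$ under a diagonal automorphism, then it fixes $\chi$.
\end{theorem}

\subsection{Blocks and the inductive condition}

We use standard block theory as in \cite{Na98}. The block of $\chi$ is $\bl(\chi)$, and $\df$ denotes the defect of a character or a block. We write $\Irr_0(H\mid D)$ for the set of characters of height zero in the blocks of $H$ with defect group $D$. For the iAM-condition of a block see \cite[Definition 2.1]{BS20}. We verify it through the following special case of \cite[Theorem 2.4]{BS20}.

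\begin{theorem}[Brough--Sp\"ath]\label{thm:BS}
Suppose that $G$ is the universal covering group of $G/\Z(G)$. Let $D\neq1$ be a defect group of a block of $G$, let $M$ be an $\Aut(G)_D$-stable subgroup with $\N_G(D)\leq M<G$, and put $\tilde M=M\N_{\tilde G}(D)$. Let $\mathcal G\subseteq\Irr(\tilde G)$ and $\mathcal M\subseteq\Irr(\tilde M)$ consist of the characters lying over $\Irr_0(G\mid D)$ and $\Irr_0(M\mid D)$ respectively. Assume the following.
\begin{enumerate}[label=(\roman*)]
\item There is an $\Irr(\tilde G/G)\rtimes\N_{\tilde GE}(D)$-equivariant bijection $\Omega\colon\mathcal G\to\mathcal M$ such that $\tilde\chi$ and $\Omega(\tilde\chi)$ lie over the same character of $\Z(\tilde G)$ and $\bl(\Omega(\tilde\chi))^{\tilde G}=\bl(\tilde\chi)$.
\item Every member of $\mathcal M$ lies over some $\psi\in\Irr(M)$ such that $\psi^t=\psi^y$, with $t\in\N_{\tilde G}(D)$ and $y\in\N_{GE}(D)$, implies $\psi^t=\psi$.
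\end{enumerate}
Then the iAM-condition holds for all blocks of $G$ with defect group $D$.
\end{theorem}

To obtain this form, apply the cited theorem with $E$ replaced by the stabiliser in $E$ of the $G$-class of $D$. By Lemma~\ref{lem:diag} the resulting semidirect product induces $\mathrm{Inn}(G)\Aut(G)_D$ on $G$, as required there. The other hypotheses are that $\Out(G)$ is abelian, the property of $\Irr(G)$ given by Theorem~\ref{thm:CS}, and that characters of $G$ and $M$ extend to their stabilisers in $\tilde G$, $GE$, $\tilde M$ and $M\N_{GE}(D)$. The last one holds because $\tilde G/G$ and $E$ are cyclic.

\section{Global characters}\label{sec:glob}

\subsection{$d$-Harish-Chandra theory}

Let $\tilde\bH$ be an $F$-stable Levi subgroup of $\tilde\bG$, with dual group $\tilde\bH^*$. Jordan decomposition labels $\Irr(\tilde H)$ by the $\tilde H^*$-classes of pairs $(x,\kappa)$, where $x\in\tilde H^*$ is semisimple and $\kappa$ is a unipotent character of the connected group $\bC=\C_{\tilde\bH^*}(x)$. The character labelled by $(x,\kappa)$ has degree $|\tilde H^*:C|_{p'}\kappa(1)$. The labelling is compatible with automorphisms and with multiplication by the linear characters attached to $\Z(\tilde\bH^*)^F$. As all components are of classical type, it commutes with Lusztig induction up to sign. See \cite[Theorems 4.7.1 and 4.7.2]{GM} and \cite[Theorem 3.1]{CS13}.

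The unipotent characters of $C$ have the following properties. Here $(\bK,\kappa)$ denotes a unipotent $d$-cuspidal pair of $\bC$, and $W_C(\bK,\kappa)=\N_C(\bK,\kappa)/K$.
\begin{enumerate}[label=(U\arabic*)]
\item The series of the $C$-classes of pairs $(\bK,\kappa)$ partition the unipotent characters. Lusztig induction from a $d$-split Levi subgroup maps each member of the series of $(\bK,\kappa)$ in that subgroup to a combination of members of its series in $C$ \cite[Theorems 3.2 and 3.11]{BMM}.
\item The series of $(\bK,\kappa)$ is labelled by $\Irr(W_C(\bK,\kappa))$, equivariantly for the bijective endomorphisms of $\bC$ that commute with $F$ and stabilise the pair; see \cite[Theorem 3.4]{CS13} and \cite[Section 3.1]{Ro22}. The degree of the character labelled by $\eta$ has $\ell$-part $|C:\N_C(\bK,\kappa)|_\ell\,\kappa(1)_\ell\,\eta(1)_\ell$.
\item The group $W_C(\bK,\kappa)$ is generated by reflections of the $\zeta$-eigenspace attached to $\Z^\circ(\bK)$; see \cite[Section 3]{BMM} and the account in \cite{Bo21}.
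\end{enumerate}
The formula in (U2) holds for every odd $\ell$. Indeed, by \cite[Theorem 4.2]{Ma07} the degree is $\pm|C:K|_{p'}\kappa(1)D_\eta(q)$, where $D_\eta$ is a rational function over $\mathbb Q$ with zeros and poles only at $0$ and at roots of unity, and $D_\eta(\zeta)=\eta(1)/|W_C(\bK,\kappa)|$. For $j\neq d$, the $\ell$-adic valuations of $\Phi_j(q)$ and $\Phi_j(\zeta)$ are both $1$ if $j/d$ is a power of $\ell$, and both $0$ otherwise.

We combine these facts in the usual way, compare \cite[Theorem A]{Ro22}.

\begin{proposition}\label{prop:HC}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\bH$ be $d$-split. Every $\chi\in\Irr(\tilde H)$ lies in the series of a $d$-cuspidal pair $(\bL,\tilde\theta)$, unique up to $\tilde H$-conjugacy, and $\sR_{\tilde\bL}^{\tilde\bH}\chi$ is a non-zero multiple of the sum of the $\N_{\tilde H}(\bL)$-conjugates of $\tilde\theta$.
\item The series of $(\bL,\tilde\theta)$ in $\tilde G$ consists of distinct characters $\chi(\tilde\theta,\eta)$, $\eta\in\Irr(W(\tilde\theta))$, with
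\[
\chi(\tilde\theta,\eta)(1)_\ell=|\tilde G:\tilde N_{\tilde\theta}|_\ell\,\tilde\theta(1)_\ell\,\eta(1)_\ell .
\]
The labels can be chosen so that $\chi(\tilde\theta^y\mu,\eta^y)=\chi(\tilde\theta,\eta)^y\mu$ for all $y\in\N_{\tilde GE}(\bL)$ and $\mu\in\Irr(\tilde G/G)$.
\item The group $W(\tilde\theta)$ is generated by reflections of $\mathfrak a_\bL$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\tilde\bL^*\ni x$ is $d$-split in $\tilde\bH^*$, then $\bK=\C_{\tilde\bL^*}(x)$ is $d$-split in $\bC$. Every $d$-split $\bK\leq\bC$ arises in this way, and the smallest possible $\tilde\bL^*$ is the centraliser of $\Z^\circ(\bK)_{\Phi_d}$. Since Jordan decomposition commutes with Lusztig induction, the character $\tilde\theta$ of $\tilde L$ with label $(x,\kappa)$ is therefore $d$-cuspidal exactly when
\begin{equation}\label{eq:cusp}
\kappa\text{ is $d$-cuspidal}\qquad\text{and}\qquad\Z^\circ(\bK)_{\Phi_d}=\Z^\circ(\tilde\bL^*)_{\Phi_d}.
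\end{equation}
So classes of $d$-cuspidal pairs correspond to classes of triples $(x,\bK,\kappa)$, and their series correspond as well. Thus (U1) holds for all of $\Irr(\tilde H)$, which gives the first claim in (a). If $\theta'$ is a constituent of $\sR_{\tilde\bL}^{\tilde\bH}\chi$, then $\chi$ lies in the series of the $d$-cuspidal pair below $\theta'$. That pair is conjugate to $(\bL,\tilde\theta)$, so $\theta'$ is conjugate to $\tilde\theta$. Conjugate characters occur with equal multiplicities, and (a) follows.

For $\bH=\bG$, duality identifies $W(\tilde\theta)$ with $W_C(\bK,\kappa)$. Hence (c) follows from (U3) and \eqref{eq:cusp}, and the labels and degrees in (b) come from (U2). The stabiliser of $\tilde\theta$ in $\Irr(\tilde G/G)\rtimes\N_{\tilde GE}(\bL)$ acts on the dual side by endomorphisms that fix $x$ up to a central factor and stabilise $(\bK,\kappa)$. They stabilise $\bC$, so the labels are equivariant for this stabiliser by (U2). It remains to choose labels for one $\tilde\theta$ in each orbit and to transport them.
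\end{proof}

A linear character of a Sylow $p$-subgroup $U$ of $S$ is called \emph{regular} if it is one of those that induce to a Gelfand--Graev character of $S$.

\begin{lemma}\label{lem:one}
Let $\tilde\theta\in\Irr(\tilde L)$ be $d$-cuspidal, let $\theta_0$ be an irreducible constituent of $\tilde\theta|_{G_0}$, and let $\phi$ be a regular character of $U$. Then $\theta_0\times\phi$ occurs exactly once in $\tilde\theta|_{G_0\times U}$.
\end{lemma}

\begin{proof}
Let $(x,\kappa)$ label $\tilde\theta$ and let $x_1$ be the image of $x$ in $\bS^*$. Any rational component of $\C^\circ_{\bS^*}(x_1)$ has type $A_{k-1}((\varepsilon q^{d_0})^j)$ with $k\geq2$. The diagonal torus of such a group is a $d$-split Levi subgroup, and Lusztig induction from it contains every unipotent character. As $\kappa$ is $d$-cuspidal, there is no such component. So $x_1$ is regular.

The group $\tilde L$ induces all diagonal automorphisms of $G_0\times S$, and $\tilde\theta|_{G_0\times S}$ is multiplicity free \cite[Theorem 15.11]{CE04}. This restriction is therefore the product of an orbit sum in $\Irr(G_0)$ and an orbit sum in the Lusztig series $\cE(S,x_1)$. The latter is the restriction of an irreducible character of $\tilde S=\prod_i\GL_{k_i}(\varepsilon q^{d_0})$ with regular semisimple label, see \cite[Proposition 15.6]{CE04}. That character is the only member of its Lusztig series, so it occurs exactly once in $\Ind_U^{\tilde S}\phi$ by \cite[Theorem 10.7]{DL}.
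\end{proof}

\subsection{Blocks}

For $d$-split $\bL\leq\bH$ we have $\tilde L=\C_{\tilde H}(A_\bL)$, so block induction from $\tilde L$ to $\tilde H$ is defined.

\begin{lemma}\label{lem:blocks}
If $\chi\in\Irr(\tilde H)$ lies in the series of $(\bL,\tilde\theta)$, then $\bl(\tilde\theta)^{\tilde H}=\bl(\chi)$. In particular, $A_\bL$ lies in a defect group of $\bl(\chi)$.
\end{lemma}

\begin{proof}
For a block $b$ let $\CF^0(b)$ be the span of the functions $\dec^1\chi'$ with $\chi'\in\Irr(b)$. We claim that
\begin{equation}\label{eq:CF}
\sR_{\tilde\bL}^{\tilde\bH}\bigl(\CF^0(b)\bigr)\subseteq\bigoplus_{c^{\tilde H}=b}\CF^0(c).
\end{equation}
By Lemma~\ref{lem:levi} we can pass from $\bH$ to $\bL$ through $d$-split Levi subgroups by centralising the generators of $A_\bL$ one at a time. Lusztig restriction and block induction are transitive, so we may assume that $\bL=\C_\bH(y)$ for an $\ell$-element $y$.

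Since $\ell$ is good and $\Z(\tilde\bH)$ is connected, $\CF^0(b)$ is spanned by the $\dec^1\chi'$ with $\chi'\in\Irr(b)$ in a Lusztig series of $\ell'$-order \cite[Theorem 5.1]{GH}. The constituents of $\sR\chi'$ lie in Lusztig series of $\ell'$-order too, so they are trivial on the central $\ell$-element $y$. With \eqref{eq:curtis} we get
\[
\sR(\dec^1\chi')=\dec^1(\sR\chi')=\dec^y(\sR\chi')=\dec^y\chi',
\]
and \eqref{eq:CF} follows from Brauer's second main theorem.

By Proposition~\ref{prop:HC}(a), the component of $\sR(\dec^1\chi)=\dec^1(\sR\chi)$ in $\CF^0(\bl(\tilde\theta))$ does not vanish at $1$. So \eqref{eq:CF} gives the first assertion. The second follows because $A_\bL$ is a normal $\ell$-subgroup of $\tilde L$.
\end{proof}

\section{A supplement of the relative Weyl group}\label{sec:supp}

\subsection{Braid groups}

Let $X$ be the complement of finitely many linear hyperplanes in a complex vector space, let $x_0\in X$, and let $\Gamma$ be a finite group acting linearly and stabilising $X$. We denote by $\cB(X,\Gamma)$ the group of pairs $(\gamma,u)$, where $u\in\Gamma$ and $\gamma$ is a homotopy class of paths in $X$ from $x_0$ to $ux_0$. The product is $(\gamma,u)(\gamma',u')=(\gamma\cdot u\gamma',uu')$, with $\gamma$ traversed first. This group is an extension of $\Gamma$ by $\cP=\pi_1(X,x_0)$, and a change of base point gives an isomorphic extension.

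\begin{lemma}\label{lem:log}
Every homomorphism $\xi\colon\cP\to\mathbb C^\times$ extends to its stabiliser $\cB_\xi$ in $\cB(X,\Gamma)$.
\end{lemma}

\begin{proof}
The group $\cP^{\mathrm{ab}}=H_1(X,\mathbb Z)$ is free abelian on the classes of the positively oriented loops around the hyperplanes \cite[Section 2]{BMR}, and $\cB(X,\Gamma)$ permutes this basis. Choose logarithms of the values of $\xi$ on the basis, constant on $\cB_\xi$-orbits. This gives a $\cB_\xi$-invariant homomorphism $a\colon\cP^{\mathrm{ab}}\to\mathbb C$ with $\xi=\exp(a)$. Let $k=|\cB_\xi:\cP|$ and let $\tau\colon\cB_\xi\to\cP^{\mathrm{ab}}$ be the transfer. On $\cP$ we have $a\circ\tau=ka$, so $\exp(k^{-1}a\circ\tau)$ extends $\xi$.
\end{proof}

Let $\bT$ be the standard split maximal torus of $\bG$, with roots $\Phi$, simple roots $\Delta$ and Chevalley generators $\x_\alpha(t)$, $\n_\alpha(t)$. The Weyl group $\bW$ acts on the complexified cocharacter group $\mathfrak h$ of $\bT$. For $I\subsetneq\Delta$ let $\bL_I$ be the standard Levi subgroup, with roots $\Phi_I$, and put
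\[
\bW(I)=\{u\in\bW\mid uI=I\}\cong\N_\bG(\bL_I)/\bL_I,\qquad X_I=\{x\in\mathfrak h\mid\alpha(x)=0\Leftrightarrow\alpha\in\Phi_I\}.
\]
The stabiliser in $\bW$ of a point of $X_I$ is the Weyl group of $\Phi_I$. Hence $\bW(I)$ acts freely on $X_I$.

\begin{lemma}\label{lem:pin}
There is a homomorphism $\beta\colon\cB(X_I,\bW(I))\to\N_\bG(\bT)^{F_p}$ such that $\beta(\gamma,u)$ represents $u$ and conjugates $\x_{\pm\alpha}(t)$ to $\x_{\pm u\alpha}(t)$ for all $\alpha\in I$.
\end{lemma}

\begin{proof}
Take a base point $z_0$ in the open fundamental chamber. By Brieskorn's theorem \cite{Br71}, the group $\cB(X_\emptyset,\bW)$ is presented by the generators
\[
\mathbf s_\alpha=\bigl(t\mapsto z_0+\tfrac12(e^{\pi it}-1)\alpha(z_0)\alpha^\vee,\ s_\alpha\bigr),\qquad\alpha\in\Delta,
\]
and the braid relations. The $\n_\alpha(1)$ satisfy these relations \cite{Ti66}, so $\mathbf s_\alpha\mapsto\n_\alpha(1)$ defines a homomorphism $\beta_0\colon\cB(X_\emptyset,\bW)\to\N_\bG(\bT)^{F_p}$ lifting the map to $\bW$.

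Let $\rho$ be the sum of the positive coroots of $\Phi_I$. It is fixed by $\bW(I)$, and $\alpha(\rho)=2$ for $\alpha\in I$. For a small constant $c>0$ put $m(x)=c\min_{\delta\in\Phi\setminus\Phi_I}|\delta(x)|$. For $x\in X_I$, $\alpha\in I$ and $0\leq t\leq1$ set
\[
j(x)=x+m(x)\rho,\qquad h_\alpha(x,t)=j(x)+m(x)(e^{\pi it}-1)\alpha^\vee .
\]
These points lie in $X_\emptyset$. Indeed, roots outside $\Phi_I$ do not vanish on them if $c$ is small enough. The root $\alpha$ takes the value $2m(x)e^{\pi it}$ on $h_\alpha(x,t)$. Any other positive root $\delta\in\Phi_I$ takes a value whose real part lies between the positive numbers $m(x)\delta(\rho)$ and $m(x)\delta(s_\alpha\rho)$.

The map $j$ is $\bW(I)$-equivariant. Choose the base point $x_0\in X_I$ in the closed fundamental chamber and let $z_0=j(x_0)$. We define $\beta(\gamma,u)=\beta_0(j\gamma,u)$. The path of $\mathbf s_\alpha$ is now $h_\alpha(x_0,\cdot)$, and
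\[
h_\alpha(x,0)=j(x),\qquad h_\alpha(x,1)=s_\alpha j(x),\qquad u\,h_\alpha(x,t)=h_{u\alpha}(ux,t).
\]
The two ways around the square $(s,t)\mapsto h_{u\alpha}(\gamma(s),t)$ therefore show that $(j\gamma,u)\,\mathbf s_\alpha=\mathbf s_{u\alpha}\,(j\gamma,u)$. So $\beta(\gamma,u)$ conjugates $\n_\alpha(1)$ to $\n_{u\alpha}(1)$. Being a product of elements $\n_\delta(\pm1)$, it conjugates $\x_{\pm\alpha}(t)$ to $\x_{\pm u\alpha}(\epsilon t)$ for a sign $\epsilon$, and hence $\n_\alpha(1)$ to $\n_{u\alpha}(\epsilon)$. As $\bG$ is simply connected and $p$ is odd, $\n_{u\alpha}(-1)\neq\n_{u\alpha}(1)$. Thus $\epsilon=1$.
\end{proof}

\subsection{The supplement}

Let $G(k,1,r)$ denote the group of monomial $r\times r$ matrices whose non-zero entries are $k$-th roots of unity.

\begin{proposition}\label{prop:supp}
Let $\bL$ be $d$-split. There are a subgroup $V\leq N$, an element $\sigma\in\hat N\cap GF_p$, and a regular character $\phi$ of a Sylow $p$-subgroup $U$ of $S$, with the following properties.
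\begin{enumerate}[label=(\alph*)]
\item We have $N=LV$, the group $Z=V\cap L$ is central in $\tilde L$, and $\sigma$ centralises $V$.
\item The group $V$ centralises $G_0$, the element $\sigma$ acts on $G_0$ as its standard field automorphism $F_p$, and $V\langle\sigma\rangle$ stabilises $U$ and $\phi$.
\item Every linear character of $Z$ extends to its stabiliser in $V$.
\end{enumerate}
Moreover, the action on $\mathfrak a_\bL$ embeds $W$ in $G(2d,1,r)$, where $r=\dim\mathfrak a_\bL$.
\end{proposition}

\begin{proof}
If $\bL=\bG$, take $V=1$ and $\sigma=F_p$. Otherwise write $\bL={}^g\bL_I$ with $g\in\bG$, and let $w\in\bW(I)$ be the image of $g^{-1}F(g)$. Conjugation by $g$ identifies $W$ with $\C_{\bW(I)}(w)$, and $\mathfrak a_\bL$ with the $\zeta$-eigenspace of $w$ on the span of $X_I$. A root that vanishes on this eigenspace vanishes on its Galois conjugates, hence on $\Z^\circ(\bL)_{\Phi_d}$, and so belongs to $\Phi_I$. Thus $X=\mathfrak a_\bL\cap X_I$ is the complement of finitely many hyperplanes in $\mathfrak a_\bL$.

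The group $W$ acts freely on $X$, so it acts faithfully on $\mathfrak a_\bL$. In the standard coordinates $\bW(I)$ acts on the span of $X_I$ by signed permutations. Hence $\mathfrak a_\bL$ has a basis of vectors supported on distinct cycles of $w$, with non-zero coordinates of the form $\pm\zeta^j$. The centraliser of $w$ permutes these vectors up to $2d$-th roots of unity. This proves the last assertion.

Let $\cB=\cB(X,W)$, with base point $x_1$. The element
\[
\mathbf w=\bigl(t\mapsto e^{2\pi it/d}x_1,\ w\bigr)
\]
commutes with every $(\gamma,u)\in\cB$, as the square $(s,t)\mapsto e^{2\pi it/d}\gamma(s)$ shows. Map $\cB$ to $\cB(X_I,\bW(I))$ by inclusion and a change of base point, and then apply $\beta$. Let $V$ be the image of $\cB$ and $v$ the image of $\mathbf w$. The elements of $V$ are fixed by $F_p$ and commute with $v$, so $V\leq\bG^{vF}$.

Since $v$ represents $w$, Lang's theorem in $\bL_I$ allows us to assume that $g^{-1}F(g)=v$. We use $g$ to identify $(\tilde\bG,\bL,F)$ with $(\tilde\bG,\bL_I,vF)$. The endomorphism $F_p$ of the second triple corresponds to $\sigma=gF_p(g)^{-1}F_p$, and $gF_p(g)^{-1}\in G$ because $F_p(v)=v$. Thus $\sigma\in\hat N\cap GF_p$, and $\sigma$ centralises $V$.

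The composite $\cB\to V\to W$ is the natural surjection. Hence $N=LV$, and the preimage of $Z$ in $\cB$ is $\cP=\pi_1(X)$. By Lemma~\ref{lem:pin} the group $Z$ lies in $\bT$ and centralises the root subgroups of $\bL_I$, so it is central in $\tilde L$. This proves (a). For (c), inflate a linear character of $Z$ to $\cP$ and extend it by Lemma~\ref{lem:log}. The kernel of $\cB\to V$ lies in $\cP$, so the extension factors through the stabiliser in $V$.

If $\bG_0\neq1$, its simple roots form the component of $I$ containing the end node of $\Delta$ that is the only simple root of its length. So $\bW(I)$ fixes each of them. By Lemma~\ref{lem:pin} the group $V$, and in particular $v$, centralises $\bG_0$. This gives the assertions of (b) on $G_0$.

Let $\bU$ be generated by the positive root subgroups of $\bS$, and put $U=\bU^{vF}$. Let $\Sigma\colon\bU\to\overline{\mathbb F}_p$ be the homomorphism given by the sum of the coordinates at the simple roots. It commutes with $F_p$ and is $V$-invariant by Lemma~\ref{lem:pin}, so $\Sigma(U)\subseteq\mathbb F_q$. Define
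\[
\phi(u)=\exp\bigl(2\pi i\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(\Sigma(u))/p\bigr).
\]
This character is $V\langle\sigma\rangle$-stable. A $w$-orbit of $k$ simple roots of $\bS$ contributes a factor $\mathbb F_{q^k}$ to $(\bU/[\bU,\bU])^{vF}$, on which $\Sigma$ is the trace to $\mathbb F_q$. So $\phi$ is non-trivial on each such factor, that is, $\phi$ is regular.
\end{proof}

\section{Local characters}\label{sec:loc}

In this section $\bL$ is $d$-split and $\tilde\theta\in\Irr(\tilde L)$ is $d$-cuspidal. We keep the notation of Proposition~\ref{prop:supp}, so that $\tilde N=\tilde LV$ and $\hat N=LV\langle\sigma\rangle$.

\subsection{Extension map for $L\lhd N$}

\begin{proposition}\label{prop:ext}
There are an irreducible constituent $\theta$ of $\tilde\theta|_L$, an extension $\Theta$ of $\theta$ to $N_\theta$, and an extension $\tilde\Theta$ of $\tilde\theta$ to $\tilde N_{\tilde\theta}$, with the following properties.
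\begin{enumerate}[label=(\alph*)]
\item If $\tilde\theta^y=\tilde\theta\mu$ with $y\in\hat N$ and $\mu\in\Irr(\tilde G/G)$, then $\theta^y=\theta$, $\Theta^y=\Theta$ and $\tilde\Theta^y=\tilde\Theta\mu$.
\item If $\tilde\theta|_L=\theta$, then $\tilde\Theta$ and $\Theta$ agree on $N_{\tilde\theta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an irreducible constituent $\theta_0$ of $\tilde\theta|_{G_0}$. By Lemma~\ref{lem:one} exactly one irreducible constituent $\theta$ of $\tilde\theta|_L$ contains $\theta_0\times\phi$, and it does so once. Let $\xi$ be the linear character of $Z$ below $\tilde\theta$, and let $\hat\xi$ extend it to $V_\xi$.

Let $\vartheta$ be $\theta$ or $\tilde\theta$, afforded by a module $Y$, and note that $V_\vartheta\leq V_\xi$. The $(\theta_0\times\phi)$-isotypic subspace $Y_0$ of $Y$ is an irreducible $G_0$-module. For $x\in V_\vartheta$ there is an invertible operator $P(x)$ on $Y$ which realises conjugation by $x$, and it is unique up to a scalar. Since $x$ centralises $G_0$ and fixes $\phi$, the operator $P(x)$ preserves $Y_0$ and acts on it as a scalar. Normalise $P(x)$ so that this scalar is $\hat\xi(x)$. Then $P$ is a homomorphism, and on $Z$ it is the given action. We obtain extensions $\Theta$ to $LV_\theta=N_\theta$ and $\tilde\Theta$ to $\tilde LV_{\tilde\theta}=\tilde N_{\tilde\theta}$. They are uniquely determined by $\vartheta$ and the data $(\theta_0,\phi,\hat\xi)$, which gives (b).

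In (a) we may assume that $y=x\sigma^i$ with $x\in V$. Then $y$ fixes $\phi$. It fixes $\xi$ because $\mu$ is trivial on $G$. It acts on $V$ as the element $x\in V_\xi$ does, so it fixes the linear character $\hat\xi$. Finally, $\theta_0^y=\theta_0^{\sigma^i}$ is a constituent of $\tilde\theta|_{G_0}$, hence conjugate to $\theta_0$ under a diagonal automorphism. So $\theta_0^y=\theta_0$ by Theorem~\ref{thm:CS}. Thus $y$ fixes the data, and with them $\theta$ and $\Theta$. As $\mu$ is trivial on $G_0UV$, both $\tilde\Theta^y$ and $\tilde\Theta\mu$ are the extension of $\tilde\theta\mu$ determined by these data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We have $\N_{\tilde GE}(\bL)=\tilde L\hat N$, and $\tilde L$ fixes $\tilde\theta$ and $\tilde\Theta$. By Proposition~\ref{prop:ext}(a), the stabiliser of $\tilde\theta$ in $\Irr(\tilde G/G)\rtimes\N_{\tilde GE}(\bL)$ fixes $\tilde\Theta$. Choose $\tilde\Theta$ for one $\tilde\theta$ in each orbit and transport it.
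\end{proof}

\subsection{Diagonal automorphisms}

Condition (ii) of Theorem~\ref{thm:BS} will follow from a property of reflection subgroups.

\begin{lemma}\label{lem:refl}
Let $R\leq G(k,1,r)$ be generated by reflections. Then every irreducible character of $R$ extends to its stabiliser in the normaliser $R'$ of $R$ in $G(k,1,r)$.
\end{lemma}

\begin{proof}
Suppose first that $R$ is transitive on the coordinate lines. Choose reflections in $R$ inducing transpositions that form a spanning tree on $\{1,\dots,r\}$. After conjugation by a diagonal matrix they are permutation matrices, so $\mathfrak S_r\leq R$. Let $R_1$ be the product of $R$ with the scalar matrices in $G(k,1,r)$. Modulo $R_1$, any element of $R'$ is a diagonal matrix $t$ with $t_1=1$. For $a\geq2$, the commutator of $t$ with $(1\,a)$ shows that $R$ contains the diagonal matrix with entries $t_a$ and $t_a^{-1}$ in positions $1$ and $a$, and $1$ elsewhere. So $t$ is congruent to some $\operatorname{diag}(*,1,\dots,1)$, and $R'/R_1$ is cyclic. A character of $R$ extends to $R_1$, the extension has the same stabiliser in $R'$, and it extends to that stabiliser.

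In general each reflection in $R$ is supported on one $R$-orbit of coordinate lines, so $R$ is a direct product of transitive groups $R_j$. Then $R'$ is a direct product of wreath products of their normalisers $R_j'$ with symmetric groups. Up to conjugacy, the stabiliser of a character $\prod_j\eta_j$ is likewise a direct product of wreath products of the groups $(R_j')_{\eta_j}$ with symmetric groups. The extensions of the $\eta_j$ extend to it, by letting the symmetric groups permute the tensor factors.
\end{proof}

\begin{proposition}\label{prop:star}
Let $\theta$ be as in Proposition~\ref{prop:ext} and let $\psi\in\Irr(N\mid\theta)$. If $\psi^t=\psi^y$ with $t\in\tilde N$ and $y\in\hat N$, then $\psi^t=\psi$.
\end{proposition}

\begin{proof}
Multiplying $t$ and $y$ by elements of $N$, we may assume that $t\in\tilde L$ and $\theta^y=\theta^t$. Then $\tilde\theta^y$ and $\tilde\theta$ share a constituent on $L$, so $\tilde\theta^y=\tilde\theta\mu$ for some $\mu\in\Irr(\tilde G/G)$. By Proposition~\ref{prop:ext}(a), the element $y$ fixes $\theta$ and $\Theta$. Hence $t$ fixes $\theta$. We may assume that $t\notin L\Z(\tilde G)$. Then $\theta$ is $\tilde L$-stable, and so $\tilde\theta|_L=\theta$.

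Put $R=W(\tilde\theta)$. The $N_\theta$-conjugates of $\tilde\theta$ are extensions of $\theta$ that agree on $\Z(\tilde G)$, so $|W(\theta):R|\leq2$. The element $t$ centralises $W$, and $\Theta^t=\Theta\nu$ for a linear character $\nu$ of $W(\theta)$. By Proposition~\ref{prop:ext}(b), $\nu$ is trivial on $R$. Write $\psi=\Ind_{N_\theta}^N(\Theta\eta)$ with $\eta\in\Irr(W(\theta))$. Then $\psi^y=\psi^t$ means $\eta^y=\eta\nu$, and we must show that $\eta\nu=\eta$.

Suppose not. Then $R=\ker\nu$ has index $2$, the restriction $\eta|_R$ is irreducible, and $y$ interchanges its two extensions $\eta$ and $\eta\nu$. Since $\sigma$ centralises $V$, the element $y$ acts on $W$ as conjugation by some $u\in W$, which normalises $R$ and $W(\theta)$. By Propositions~\ref{prop:HC}(c) and~\ref{prop:supp}, Lemma~\ref{lem:refl} applies to $R$. So $\eta|_R$ extends to $\langle W(\theta),u\rangle$. Restricting this extension to $W(\theta)$, we see that $u$ fixes $\eta$ or $\eta\nu$, a contradiction.
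\end{proof}

\section{Constructing an AM-bijection}\label{sec:bij}

\subsection{Characters of height zero}

For $d$-split $\bL$ let $\cE(\tilde G,\bL)$ be the union of the series of all $d$-cuspidal pairs $(\bL,\tilde\theta)$. Using the extensions $\tilde\Theta$ of Theorem~\ref{thm:ext}, define
\[
\Omega_\bL\colon\cE(\tilde G,\bL)\to\Irr(\tilde N),\qquad\chi(\tilde\theta,\eta)\mapsto\Ind_{\tilde N_{\tilde\theta}}^{\tilde N}(\tilde\Theta\eta).
\]
By Proposition~\ref{prop:HC} and Clifford theory, the characters on either side are labelled by the $\tilde N$-classes of pairs $(\tilde\theta,\eta)$. So $\Omega_\bL$ is an $\Irr(\tilde G/G)\rtimes\N_{\tilde GE}(\bL)$-equivariant bijection onto the set of characters of $\tilde N$ that lie over $d$-cuspidal characters. Corresponding characters lie over the same character of $\Z(\tilde G)$ as $\tilde\theta$ does. Moreover,
\begin{equation}\label{eq:def}
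\df(\Omega_\bL(\tilde\chi))=\df(\tilde\chi)\qquad\text{and}\qquad\bl(\Omega_\bL(\tilde\chi))^{\tilde G}=\bl(\tilde\chi).
\end{equation}
The first equality is the degree formula in Proposition~\ref{prop:HC}(b). For the second, $\tilde L=\C_{\tilde N}(A_\bL)$ implies that $\bl(\tilde\theta)^{\tilde N}$ is the only block of $\tilde N$ covering $\bl(\tilde\theta)$ \cite[Corollary 9.21]{Na98}, and we apply Lemma~\ref{lem:blocks}.

\begin{lemma}\label{lem:height}
Let $\tilde\chi\in\cE(\tilde G,\bL)$ have height zero. Put $\tilde\psi=\Omega_\bL(\tilde\chi)$, let $\tilde P$ be a defect group of $\bl(\tilde\psi)$, and let $P=\tilde P\cap G$.
\begin{enumerate}[label=(\alph*)]
\item The character $\tilde\psi$ has height zero, and $\tilde P$ is a defect group of $\bl(\tilde\chi)$.
\item Every element of order $\ell$ in $P\cap L$ lies in $A_\bL$.
\item The group $A_\bL$ is the largest elementary abelian normal subgroup of $P$.
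\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:def} the group $\tilde P$ lies in a defect group of $\bl(\tilde\chi)$, and
\[
\df(\tilde\chi)=\df(\tilde\psi)\leq\df(\bl(\tilde\psi))\leq\df(\bl(\tilde\chi))=\df(\tilde\chi).
\]
This proves (a).

Since $A_\bL\lhd\tilde N$, we have $A_\bL\lhd P$ and $\C_{\tilde N}(\tilde P)\leq\tilde L$. Take an $\ell$-regular element $z\in\C_{\tilde N}(\tilde P)$ in a defect class of $\bl(\tilde\psi)$. As $\tilde\psi$ has height zero, $\tilde\psi(z)$ is non-zero modulo the chosen prime ideal over $\ell$. For $y\in P$ the value $\tilde\psi(yz)$ is congruent to $\tilde\psi(z)$, so it is non-zero. Suppose that $y\in P\cap L$ has order $\ell$ and is not in $A_\bL$. Then $\C_\bL(y)=\C_\bG(\langle A_\bL,y\rangle)$ is a proper $d$-split Levi subgroup of $\bL$. But $\tilde\psi|_{\tilde L}$ is a sum of $d$-cuspidal characters, so $\tilde\psi(yz)=0$ by \eqref{eq:curtis}. This contradiction proves (b).

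If $A\lhd P$ is elementary abelian, then $[A_\bL,A,A]\leq[A,A]=1$. Hence $A\leq L$ by Lemma~\ref{lem:levi}, and $A\leq A_\bL$ by (b).
\end{proof}

\begin{proposition}\label{prop:bij}
Let $D$ be a defect group of a block of $G$, and put $\tilde D=D\times\Z(\tilde G)_\ell$. There is a $d$-split Levi subgroup $\bL$ such that $A_\bL$ is the largest elementary abelian normal subgroup of $D$. The map $\Omega_\bL$ restricts to a bijection
\[
\Irr_0(\tilde G\mid\tilde D)\to\Irr_0(\tilde N\mid\tilde D).
\]
These two sets consist of the characters lying over $\Irr_0(G\mid D)$ and $\Irr_0(N\mid D)$ respectively.
\end{proposition}

\begin{proof}
The group $\tilde G$ is the direct product of $\Z(\tilde G)_\ell$ and a subgroup containing $G$ with $\ell'$-index. So $\Irr_0(\tilde G\mid\tilde D)$ is the set of characters over $\Irr_0(G\mid D)$, and in particular it is not empty. The same argument applies to $N\lhd\tilde N$ once $\bL$ is chosen.

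Take $\tilde\chi\in\Irr_0(\tilde G\mid\tilde D)$. It lies in $\cE(\tilde G,\bM)$ for some $d$-split $\bM$. By Lemma~\ref{lem:height} there is a $\tilde G$-conjugate $\bL$ of $\bM$ such that $A_\bL$ is the largest elementary abelian normal subgroup of $D$ and contains all elements of order $\ell$ of $D\cap L$. As $\bL=\C_\bG(A_\bL)$, the group $\bL$ depends only on $D$, and $\N_{\tilde G}(\tilde D)\leq\tilde N$. Thus $\Irr_0(\tilde G\mid\tilde D)\subseteq\cE(\tilde G,\bL)$. By the same lemma, $\Omega_\bL(\tilde\chi)$ has height zero and its block has a defect group $\tilde D^g$ with $g\in\tilde G$ and $A_\bL^g=A_\bL$. Then $g\in\tilde N$, so $\Omega_\bL(\tilde\chi)\in\Irr_0(\tilde N\mid\tilde D)$.

Conversely, let $\tilde\psi\in\Irr_0(\tilde N\mid\tilde D)$. By \cite[Theorem 9.26]{Na98} it lies over some $\tilde\theta\in\Irr(\tilde L)$ whose block has defect group $\tilde D\cap\tilde L$. Let $\tilde\theta$ lie in the series of a $d$-cuspidal pair with Levi subgroup $\bM\leq\bL$. By Lemma~\ref{lem:blocks}, an $\tilde L$-conjugate of $A_\bM$ lies in $D\cap L$, and hence in $A_\bL$. Therefore $A_\bM\leq A_\bL$, which forces $\bM=\bL$. So $\tilde\theta$ is $d$-cuspidal and $\tilde\psi=\Omega_\bL(\tilde\chi)$ for some $\tilde\chi$. By Brauer's first main theorem $\bl(\tilde\psi)^{\tilde G}$ has defect group $\tilde D$, and \eqref{eq:def} gives $\tilde\chi\in\Irr_0(\tilde G\mid\tilde D)$.
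\end{proof}

\subsection{Verifying the inductive condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition concerns the universal covering group of the simple group in question. This is $G$, except for $\Omega_7(3)$. The covering group $6.\Omega_7(3)$ has order $2^{10}\cdot3^{10}\cdot5\cdot7\cdot13$, so its Sylow $\ell$-subgroups are cyclic for our primes $\ell$. Blocks with cyclic defect groups satisfy the iAM-condition for odd $\ell$ by \cite[Theorem 1.1]{KS16}. We may therefore assume that $G$ is the universal covering group.

For blocks of defect zero there is nothing to prove. Let $D\neq1$ be a defect group of a block of $G$, and let $\bL$ be as in Proposition~\ref{prop:bij}. The group $A_\bL$ is a non-trivial characteristic subgroup of $D$. Hence $N=\N_G(A_\bL)$ is a proper $\Aut(G)_D$-stable subgroup of $G$ containing $\N_G(D)$, and $\N_{\tilde GE}(D)$ normalises $\bL$. By Lemma~\ref{lem:diag} we have $\tilde N=N\N_{\tilde G}(D)$.

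We apply Theorem~\ref{thm:BS} with $M=N$. Condition (i) holds for $\Omega_\bL$ by Proposition~\ref{prop:bij} and \eqref{eq:def}. Every member of $\Irr_0(\tilde N\mid\tilde D)$ lies over a $d$-cuspidal character $\tilde\theta$, and hence over some $\psi\in\Irr(N\mid\theta)$ with $\theta$ as in Proposition~\ref{prop:ext}. So condition (ii) holds by Proposition~\ref{prop:star}.
\end{proof}

\end{document}
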